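\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ded}{\textup{(Ded)}}
\newcommand{\Tree}{\textup{(Tree)}}
\newcommand{\Pad}{\operatorname{Pad}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\IMTL}{\mathsf{IMTL}}
\newcommand{\K}{\mathcal K}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\newcommand{\red}{\mathrm{red}}
\setlist{nosep}

\begin{document}

\begin{frontmatter}

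\title{A Characterization of Strong Standard Completeness and the
Complexity of Standard Completeness for Substructural Fuzzy Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize strong standard completeness for all axiomatic
extensions of the logic of bounded residuated chains, and hence for
all extensions of uninorm logic, involutive uninorm logic and MTL.
Such a logic is strongly standard complete exactly when the
first-order scheme of Dedekind continuity is universally conservative
over its chains and, for each axiom, certain explicit finite rules
about binary trees of intervals are derivable. One construction, the
padded completion, supplies the standard models in every case.
Strong standard completeness is therefore a $\Pi^0_2$ property of
recursively axiomatized logics. It also implies canonicity.
No comparable criterion exists for the two weaker forms of
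completeness. Standard completeness and finite strong standard
completeness of finitely axiomatized extensions of IMTL are both
$\Sigma^1_2$-complete, and hardness holds for logics that admit the
density rule. Finally, there is a single axiom such that the
propositional tautologies of the left-continuous t-norms satisfying
it form a $\Pi^1_2$-complete set.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

We determine which axiomatic extensions of the logic of bounded
residuated chains are strongly standard complete, that is, complete
for arbitrary theories with respect to their algebras on $[0,1]$.
The axioms may have any syntactic form, and commutativity, integrality
and involution are all optional. We then show that the corresponding
question for theorems, or for finite theories, has no answer of the
same kind.

The characterization has two conditions (Theorem~\ref{thm:main}).
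The first, \Ded, says that no new universal sentence about the chains
of the logic follows from density together with the existence of
suprema of definable sets. The second, \Tree, concerns the axioms one
at a time. A failure of an axiom is a finite diagram, and the logic
must exclude approximations to that diagram by binary trees of
intervals of some finite depth. Both conditions speak only about
finite proofs. They reduce a property whose definition is $\Pi^1_3$
to a $\Pi^0_2$ property (Corollary~\ref{cor:arith}). The proof also
shows that every strongly standard complete logic has a canonical
variety (Corollary~\ref{cor:canonical}).

Sections~\ref{sec:frames}--\ref{sec:complexity} treat the weaker
properties. We translate universal theories of well-ordered structures
into single axioms over involutive monoidal t-norm logic $\IMTL$.
Standard completeness and finite strong standard completeness turn out
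to be $\Sigma^1_2$-complete (Theorem~\ref{thm:sigma}). Thus neither is
equivalent to any arithmetical condition on proofs. The translation
also gives a finitely based class of left-continuous t-norms whose
propositional logic is $\Pi^1_2$-complete (Theorem~\ref{thm:pi}), and
so has no recursive axiomatization. Table~\ref{tab:summary} collects
these results.

\begin{table}[tbp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.38\textwidth}>{\raggedright\arraybackslash}p{.17\textwidth}>{\raggedright\arraybackslash}p{.37\textwidth}@{}}
\hline
Problem & Bound from the definition & Present result\\
\hline
Strong standard completeness & $\Pi^1_3$ &
Equivalent to \Ded{} and \Tree; hence $\Pi^0_2$\\
Finite strong standard completeness & $\Sigma^1_2$ &
$\Sigma^1_2$-complete\\
Standard completeness & $\Sigma^1_2$ & $\Sigma^1_2$-complete\\
Standard tautologies of a fixed logic & $\Pi^1_2$ &
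$\Pi^1_2$-complete for a suitable logic\\
\hline
\end{tabular}
\caption{The completeness problems for finitely axiomatized logics.}
\label{tab:summary}
\end{table}

The usual method for proving strong standard completeness goes back
to Jenei and Montagna~\cite{JM}: embed a countable chain into a dense
one and take the Dedekind--MacNeille completion. It was adapted to
$\IMTL$ and other extensions in~\cite{EGGM}. Metcalfe and
Montagna~\cite{MM} obtained the first step from density elimination.
General sufficient conditions along these lines, for axioms of
restricted shape, are given in \cite{CM,BC,BT}; see~\cite{MT} for the
algebraic meaning of the density rule. Wang~\cite{Wang} recently
constructed standard embeddings for a class of cyclic involutive
chains, with applications to involutive uninorm logic and weakly
commutative pseudo-uninorm logic. A proof-theoretic treatment of the
former logic is in~\cite{WangIUL}. None of these completeness theorems
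is used below.

The closest general result is due to Cintula, Esteva, Gispert, Godo,
Montagna and Noguera~\cite{CEGGMN}. They prove that strong completeness
for a class of chains is equivalent to embeddability of all countable
chains into that class. This is our starting point
(Lemma~\ref{lem:embedding}); our theorem says when the embeddings
exist. For canonicity, the precedent is the theorem of Gehrke, Harding
and Venema~\cite{GHV} that closure under MacNeille completions implies
closure under canonical extensions. Our hypothesis does not prescribe
a completion, and the embeddings need not preserve suprema.
The lower bounds are analogous to Thomason's reduction of second-order
logic to modal logic~\cite{Thomason}. They contrast with the case of
continuous t-norms, where every class generates a finitely based
variety~\cite{Hanikova}.

Necessity of the two conditions follows from a Cantor-scheme argument.
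For sufficiency we attach an interval on each side of every point of a
dense chain and fill each gap by one point. Insertion of intervals
comes from~\cite{JM}; here the operations on the new points are
iterated limits taken in a fixed order. A finite game shows that every
diagram in the resulting algebra is approximated by trees in the old
chain. Definable completeness is used at one step of that game, to
make the trees branch near a gap.

\section{The logics and the two conditions}
\label{sec:conditions}

A \emph{chain} is a totally ordered bounded residuated lattice
\[
 (A,\wedge,\vee,\cdot,\backslash,/,e,d,\bot,\top),
 \qquad \bot\ne\top,
\]
with monoid unit $e$ and an arbitrary constant $d$. Thus
$xy\le z\iff y\le x\backslash z\iff x\le z/y$.
A chain is \emph{standard} if its order is isomorphic to $[0,1]$.
Embeddings preserve the entire signature.

Formulas are terms in countably many variables. A valuation $v$
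satisfies $\alpha$ if $e\le v(\alpha)$. A \emph{logic} $L$ is given by
a set of formulas, its axioms. An \emph{$L$-chain} is a chain in which
they are valid, and $T\vdash_L\alpha$ denotes consequence over all
$L$-chains. This relation is finitary by compactness. By ordinary chain
completeness it is derivability in the corresponding axiomatic
extension of pseudo-uninorm logic $\mathsf{HpsUL}$; see~\cite{CN}.
The logics $\mathsf{UL}$, $\mathsf{IUL}$, $\mathsf{MTL}$ and $\IMTL$
are finitely axiomatized examples.

The logic $L$ is \emph{strongly standard complete} if $\vdash_L$ agrees
with consequence over standard $L$-chains for all theories $T$.
It is \emph{finitely strongly standard complete} if they agree for
finite $T$, and \emph{standard complete} if they agree for
$T=\varnothing$. The \emph{standard tautologies} of $L$ are the formulas
valid in all standard $L$-chains.

The following equivalence is known~\cite{CEGGMN,CN}. We include the
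short proof for our signature.

\begin{lemma}[Embedding criterion]\label{lem:embedding}
$L$ is strongly standard complete if and only if every countable
$L$-chain embeds into a standard $L$-chain.
\end{lemma}
\begin{proof}
A countermodel lies in a countable subalgebra, so the embedding
property suffices. Conversely, let $A$ be a countable $L$-chain.
Take variables $x_a$ for $a\in A$ and one more variable $z$.
Let $T$ contain all formulas in the $x_a$ that are satisfied by
$x_a\mapsto a$, together with $(x_b\backslash x_a)\backslash z$ for all
$a<b$. Since $b\backslash a<e$, each finite part of $T$ is satisfied in
$A$ with $z$ below $e$. Hence $T\nvdash_L z$. In a standard countermodel
the map $a\mapsto v(x_a)$ is a homomorphism. It is injective because
$v(x_b)\backslash v(x_a)\le v(z)<e$ for $a<b$.
\end{proof}

\subsection{Definable continua}

A chain is a \emph{definable continuum} if it is densely ordered and
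every subset that is first-order definable with parameters has a
supremum. This is definable completeness in the sense
of~\cite{Miller}, and it is expressed by a recursive first-order scheme.
Every standard chain is a definable continuum.

\begin{definition}[The continuity condition]
$L$ satisfies \Ded{} if every universal sentence true in all
$L$-chains that are definable continua is true in all $L$-chains.
\end{definition}

By compactness, \Ded{} says that every $L$-chain embeds into an
$L$-chain that is a definable continuum. By L\"owenheim--Skolem, the
extension can be taken countable if the given chain is countable.

\subsection{Diagrams and trees}

A \emph{diagram} $D$ is a finite linear order $P$ with a set of formal
equations $g(p,q)=r$ and $c=r$. Here $p,q,r\in P$, the operation $g$ is
one of $\cdot,\backslash,/$, and $c$ is a constant.
A \emph{realization} of $D$ is a strictly increasing map on $P$ under
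which the equations hold.

Every universal sentence has finitely many \emph{forbidden diagrams}.
To obtain them, list the total preorders of its subterms that are
compatible with $\wedge,\vee$ and falsify its matrix. In each quotient
order, record the equations given by the formation of the subterms.
A totally ordered algebra of our signature, with $\wedge=\min$ and
$\vee=\max$, satisfies the sentence exactly when it realizes none of
these diagrams. The forbidden diagrams of a formula $\alpha$ are those
of $\forall\bar x\,(e\le\alpha)$.

A \emph{box} for $D$ in a chain is a family $J=(J_p)_{p\in P}$ of
nonempty closed intervals $J_p=[\lo J_p,\hi J_p]$. The \emph{corner
values} of a box $I$ at the terms $pq$, $p\backslash q$, $p/q$ are,
respectively,
\begin{equation}\label{eq:corners}
 \lo I_p\,\lo I_q,\qquad
 \lo I_p\backslash\hi I_q,\qquad
 \hi I_p/\lo I_q .
\end{equation}
Write $I\lhd J$ if $I_p\subseteq J_p$ for all $p$, the corner value of
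$I$ at $g(p,q)$ lies in $J_r$ for each equation $g(p,q)=r$, and
$c\in J_r$ for each equation $c=r$. Two boxes $J,K$ are \emph{apart} if
each $J_p\cap K_p$ has at most one point, that is, if
\[
 \hi J_p\wedge\hi K_p\le\lo J_p\vee\lo K_p\qquad(p\in P).
\]

\begin{definition}[Trees and their rules]\label{def:tree}
A \emph{tree of depth $n\le\omega$} for $D$ consists of boxes $J^s$
$(|s|\le n)$ and $I^s$ $(|s|<n)$, indexed by finite binary words, such
that for $|s|<n$
\[
 I^s\lhd J^s,\qquad J^{s0},J^{s1}\subseteq I^s,\qquad
 J^{s0}\text{ and }J^{s1}\text{ are apart}.
\]
It is \emph{strict} if its root $J=J^\epsilon$ satisfies
$\hi J_p<\lo J_q$ whenever $p<q$.

For finite $n$, regard the endpoints of the boxes as propositional
variables. The rule $R_n(D)$ has one premise $\beta\backslash\gamma$
for each inequality $\beta\le\gamma$ in the definition of a tree of
depth $n$. Its conclusion is
$\bigvee_{p<q}\lo J_q\backslash\hi J_p$.
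\end{definition}

Thus $R_n(D)$ is derivable in $L$ exactly when $D$ has no strict tree
of depth $n$ in any $L$-chain. A realization gives strict trees of all
depths, consisting of one-point intervals.

\begin{definition}[The tree condition]
$L$ satisfies \Tree{} if, for each forbidden diagram $D$ of each axiom
of $L$, the rule $R_n(D)$ is derivable in $L$ for some $n$.
\end{definition}

Call a chain \emph{real} if its order is complete and embeds
into $\mathbb R$.

\begin{lemma}[Realization along a branch]\label{lem:branch}
Suppose every countable $L$-chain embeds into a real $L$-chain.
If $D$ has strict trees of every finite depth in $L$-chains, then $D$
is realized in an $L$-chain. In particular, $L$ satisfies \Tree.
\end{lemma}
\begin{proof}
By compactness some countable $L$-chain has a strict tree of depth
$\omega$ for $D$. Hence so does a real $L$-chain. For $b\in2^\omega$ and
$p\in P$, completeness makes
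\[
 K^b_p=\bigcap_nJ^{b|n}_p=\bigcap_nI^{b|n}_p
\]
a nonempty closed interval. For fixed $p$, the intervals belonging to
distinct branches share at most one point. Since the order embeds into
$\mathbb R$, only countably many of them have more than one point.
Choose $b$ so that every $K^b_p$ is a singleton $\{x_p\}$.

The map $p\mapsto x_p$ is strictly increasing and satisfies the
equations $c=r$. The lower endpoints of $I^{b|n}_p$ increase to $x_p$,
and the upper endpoints decrease to $x_p$. Multiplication preserves
suprema in each argument. A residual preserves infima in its numerator
and turns suprema in its denominator into infima. Thus the corner values
\eqref{eq:corners} at $g(p,q)$ converge monotonically to $g(x_p,x_q)$.
If $g(p,q)=r$ is in $D$, the $n$th value lies in $J^{b|n}_r$, so the
limit is $x_r$.
\end{proof}

\section{The padded completion}
\label{sec:pad}

Throughout this section $A$ is a densely ordered chain and $\widehat A$
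is the Dedekind completion of its order. The points of
$\widehat A\setminus A$ are called \emph{gaps}. Unless stated otherwise,
intervals are subsets of $A$ with endpoints in $A$.

\subsection{Germs and monotone limits}

For $r\in\widehat A\setminus\{\bot\}$, the \emph{side} $r^-$ has the
\emph{tails} $\{x\in A:u<x<r\}$, where $u\in A$ and $u<r$.
The side $r^+$, for $r\ne\top$, is defined dually. A \emph{germ} is a
side or an element $a\in A$; the only tail of $a$ is $\{a\}$.
The \emph{base} of $r^-$, $r$ and $r^+$ is $r$. Order germs by their
bases, with $r^-<r<r^+$ over each base. Then $\gamma<\delta$ exactly
when some tail of $\gamma$ lies entirely below some tail of $\delta$.
``Near $\gamma$'' means ``on some tail of $\gamma$''.

\begin{lemma}[Monotone limits]\label{lem:limit}
Let $\varphi$ be an isotone or antitone map from $A$ to the germs, and
let $\gamma$ be a germ. One of the following holds.
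\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi$ has a constant value $\eta$ near $\gamma$.
\item $\varphi$ is not constant near $\gamma$, and there is a unique
side $\eta$ with this property: for each tail $T$ of $\eta$ and all $u$
near $\gamma$, some closed interval $C\subseteq T$ contains a tail of
$\varphi(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (a) fails and, say, $\varphi(u)$ increases as $u$ approaches
$\gamma$. Let $r$ be the supremum of the bases of $\varphi(u)$ on a tail
of $\gamma$. It is not attained, since at most three germs have base
$r$ and $\varphi$ would then be constant near $\gamma$.
Take $\eta=r^-$. For $w<r$, the base of $\varphi(u)$ lies strictly
between $w$ and $r$ for all $u$ near $\gamma$, and density supplies $C$.
Distinct germs have disjoint tails, which gives uniqueness.
\end{proof}

In both cases write $\eta=\lim_{u\to\gamma}\varphi(u)$. If $\varphi$
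takes its values in $A$, then every tail of $\eta$ contains
$\varphi(u)$ for all $u$ near $\gamma$. It follows that limits of
$A$-valued maps preserve the pointwise order.

\subsection{The operations}

A \emph{formal point} is an element of $A$, a gap, or a \emph{side
point} $(\gamma,t)$, where $\gamma$ is a side and $t\in[0,1)$.
The \emph{time} of $(\gamma,t)$ is $t$; all other formal points have
time $0$. Each formal point has its own lower and upper \emph{probe}.
A probe has the time of its point, has a germ, and is early or late, as
follows:
\[
\begin{array}{c|cc}
\text{point}&\text{lower probe}&\text{upper probe}\\\hline
a\in A&a,\ \text{early}&a,\ \text{early}\\
\text{gap }\xi&\xi^-,\ \text{early}&\xi^+,\ \text{early}\\
(r^-,t)&r^-,\ \text{early}&r^-,\ \text{late}\\
(r^+,t)&r^+,\ \text{late}&r^+,\ \text{early}
\end{array}
\]
The probes stand for the two endpoints of an approximating interval.
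For a side point, the late endpoint is the one closer to the base.
Fix a linear order $\prec$ on all probes in which smaller times come
first and, at equal times, early probes precede late probes.

Let $x,y$ be formal points and $g\in\{\cdot,\backslash,/\}$.
Formula~\eqref{eq:corners} selects one probe of $x$ and one of $y$.
Suppose they are distinct. Let $\gamma$ be the germ of the first in the
order $\prec$, and $\delta$ that of the second. Write $G(u,v)$ for the
value of $g$ with $u$ in the place of the first probe and $v$ in the
place of the second. Put
\begin{equation}\label{eq:outcome}
 \varphi(u)=\lim_{v\to\delta}G(u,v),\qquad
 \eta=\lim_{u\to\gamma}\varphi(u).
\end{equation}
Let $\tau$ be the time of the second probe if $\varphi$ is constant
near $\gamma$, and the time of the first probe otherwise.
The two probes coincide only for a product $xx$. In that case put
$\eta=\lim_{u\to\gamma}uu$ and let $\tau$ be the time of $x$.
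We call $(\eta,\tau)$ the \emph{outcome} of $g$ at $x,y$.

A formal point $z$ \emph{represents} $(\eta,\tau)$ if $z=\eta\in A$, or
$z$ is the side point $(\eta,\tau)$, or $z$ is a gap and $\eta$ is one
of its sides.

\begin{definition}[Padded completion]
The algebra $\Pad(A)$ consists of $A$, the gaps, and the side points
with base in $A$. Order them by base. Over $a\in A$ put
\[
 (a^-,t)<(a^-,t')<a<(a^+,t')<(a^+,t)\qquad(t<t').
\]
The algebra $\Can(A)$ consists of $A$ and all side points of time $0$,
in the order of their germs. In each algebra the constants are those of
$A$, the lattice operations are minimum and maximum, and $g(x,y)$ is the
unique element that represents the outcome of $g$ at $x,y$.
\end{definition}

Both algebras contain $A$ as a subalgebra. If $A$ is countable, then
$\widehat A\cong[0,1]$, and $\Pad(A)$ replaces countably many of its
points by closed real intervals. The resulting order is complete, dense
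and separable, and hence is again isomorphic to $[0,1]$.
Associativity and residuation will follow, with all the other axioms,
from the next approximation result.

\subsection{Approximation by finite trees}

Let $\Gamma$ be a finite set of gaps. A \emph{window} is a family
$B=(B_\xi)_{\xi\in\Gamma}$ of nonempty open intervals. An interval
\emph{surrounds} $\xi$ if $\xi$ lies between its endpoints. A window
surrounds $\Gamma$ if each $B_\xi$ surrounds $\xi$. A set of windows is
definable if the set of their tuples of endpoints is definable with
parameters in $A$.

\begin{lemma}[Separation near gaps]\label{lem:separation}
Let $A$ be a definable continuum, and let $\mathcal F$ be a definable
set of windows containing every window that surrounds $\Gamma$.
Then every window $U$ surrounding $\Gamma$ contains two members of
$\mathcal F$ that are disjoint in each coordinate.
\end{lemma}
\begin{proof}
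It suffices to find $B\in\mathcal F$ inside $U$ such that no $B_\xi$
surrounds $\xi$. A sufficiently small window surrounding $\Gamma$ is
then the second member. We use induction on $|\Gamma|$. The empty case
is trivial.

Let $\Gamma=\{\xi\}$. If all members of $\mathcal F$ inside $U$
surrounded $\xi$, their left endpoints would form a definable set with
supremum $\xi$ in $\widehat A$. That set would have no supremum in $A$.

Now let $\Gamma=\Gamma_0\mathbin{\dot\cup}\{\xi\}$. Let $\mathcal F_0$
consist of the windows $B$ on $\Gamma_0$ for which there are disjoint
$C^0,C^1\subseteq U_\xi$ with $(B,C^0),(B,C^1)\in\mathcal F$.
This set is definable. By the case of one gap it contains every window
surrounding $\Gamma_0$. Induction gives $B\in\mathcal F_0$ inside $U$
with no coordinate surrounding its gap. At least one of the
corresponding $C^0,C^1$ does not surround $\xi$.
\end{proof}

\begin{proposition}[Tree approximation]\label{prop:approx}
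Let $A$ be a definable continuum. Every diagram realized in $\Pad(A)$
or in $\Can(A)$ has strict trees of every finite depth in $A$.
\end{proposition}
\begin{proof}
Identify the order $P$ of the diagram $D$ with its image. Let $\Gamma$
be the set of gaps in $P$, and let $0=t_0<\dots<t_m$ include the times
of all points of $P$.

\emph{The game.}
Given $n$ and a window $B$, put $T_a=\{a\}$ for $a\in P\cap A$ and
$T_\xi=B_\xi$ for $\xi\in\Gamma$. Two players play rounds
$j=0,\dots,m$. In round $j$, Challenger names a tail $T_p$ of $\gamma$
for each side point $p=(\gamma,t_j)$ in $P$. Builder then names, for
every $p\in P$ of time $t_j$, the $p$th intervals of all boxes $J^s$
$(|s|\le n)$ and $I^s$ $(|s|<n)$. She wins if these boxes form a tree
for $D$ and $J^\epsilon_p\subseteq T_p$ for all $p$. Call $B$
\emph{$n$-good} if she has a winning strategy.

The set of $n$-good windows is definable. If $\Gamma$ is empty there is
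only one window. Otherwise we are in $\Pad(A)$, so every side point has
its base in $A$. Each move is then a finite tuple from $A$, and the
legality and winning conditions are quantifier-free with parameters in
$A$. They do not mention the gaps themselves. Since the game has finite
length, having a winning strategy is a first-order property.

We prove by induction on $n$ that every window surrounding $\Gamma$ is
$n$-good. For $n=0$, Builder chooses a point in each $T_p$. Assume the
assertion for $n$, and let $B$ surround $\Gamma$. We describe how to
choose $J=J^\epsilon$, $I=I^\epsilon$ and two subtrees of depth $n$.

\emph{Requirements on the root.}
Before the first round, Builder puts $J_a=\{a\}$ for $a\in P\cap A$ and
chooses closed intervals $J_\xi\subseteq B_\xi$ surrounding the gaps.
Write $T^*_p=J_p$ for these points and $T^*_p=T_p$ for side points.
The endpoints of $I_p$ will be values assigned to the two probes of $p$.
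Builder assigns these values in the order $\prec$. The value of a probe
of $p$ is taken in a tail of its germ that is contained in $T^*_p$.

Consider an equation $g(p,q)=r$ of $D$, with the notation of
\eqref{eq:outcome}. Since $r$ represents the outcome, $T^*_r$ contains a
tail of $\eta$. Impose the following requirements on the values $u,v$
of the first and second probes.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is constant near $\gamma$, require $\varphi(u)=\eta$
and then $G(u,v)\in T^*_r$. The set $T^*_r$ is known when $v$ is chosen:
either it was fixed in advance, or $r$ has the time of the second probe.
\item Otherwise require that a closed interval $C\subseteq T^*_r$
contain a tail of $\varphi(u)$. Fix such a $C$, and later require
$G(u,v)\in C$. Here $T^*_r$ is known when $u$ is chosen: either it was
fixed in advance, or $r$ has the time of the first probe.
\item If there is only one probe, require $uu\in T^*_r$.
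\end{enumerate}
By Lemma~\ref{lem:limit}, each requirement on a probe holds near its
germ, given the earlier choices. There are finitely many requirements,
so they can be met together. They remain satisfied if the value is
taken closer to the germ.

\emph{The play in round $j$.}
Builder first assigns values to the early probes of time $t_j$.
In round $0$ this determines the window
$((\lo I_\xi,\hi I_\xi))_{\xi\in\Gamma}$, which surrounds $\Gamma$.
By induction and Lemma~\ref{lem:separation}, it contains $n$-good
windows $B^0,B^1$ that are disjoint in each coordinate. She fixes
winning strategies for them.

She next plays round $j$ of the game for $B^0$. For each side point $p$
of time $t_j$, she supplies as Challenger's tail the set of points
strictly between the value of its early probe and its base. The reply
gives the $p$th coordinates of the subtree with root $J^0$. She then
plays round $j$ of the game for $B^1$, supplying the tail strictly
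between $J^0_p$ and the base. This gives the $p$th coordinates of the
subtree with root $J^1$.

After that she assigns values to the late probes of time $t_j$, each
between $J^1_p$ and the base of $p$. Finally, for each side point $r$ of
time $t_j$, she chooses a closed interval $J_r\subseteq T_r$. It is to
contain $I_r$ and, for the equations with right side $r$, the corner
values from (i) and (iii) and the intervals $C$ from (ii). All of these
are known by now and lie in the convex set $T_r$.

At the end of the game $I\lhd J$. The boxes $J^0,J^1$ lie in $I$.
They are disjoint at gaps and side points, and both equal $\{a\}$ at
$a\in P\cap A$, so they are apart. Builder wins, and the induction is
complete.

\emph{Strictness.}
Choose pairwise disjoint convex neighbourhoods in $\widehat A$ of the
distinct bases of the points of $P$. Take $B$ inside them, and let
Challenger name tails inside them. If $p=(\gamma,t)$ and
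$p'=(\gamma,t')$ belong to $P$ and $t<t'$, let him also take $T_{p'}$
strictly between $J^\epsilon_p$ and the base. Builder's winning play
is then a strict tree.
\end{proof}

\section{Characterization of strong standard completeness}
\label{sec:main}

\begin{theorem}[Strong standard completeness]\label{thm:main}
For every logic $L$ the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L$ is strongly standard complete.
\item $L$ satisfies \Ded{} and \Tree.
\item $L$ satisfies \Ded, and $\Pad(A)$ is an $L$-chain whenever the
$L$-chain $A$ is a definable continuum.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Lemma~\ref{lem:embedding}, every countable $L$-chain
embeds into a standard $L$-chain. A failure of a universal sentence
therefore occurs in a standard $L$-chain, which gives \Ded.
Lemma~\ref{lem:branch} gives \Tree.

Assume (2), and let the $L$-chain $A$ be a definable continuum.
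If $\Pad(A)$ is not an $L$-chain, it realizes a forbidden diagram $D$
either of an axiom of $L$ or of the universal sentence that defines
chains. By Proposition~\ref{prop:approx}, $D$ has strict trees of all
finite depths in $A$. The first alternative contradicts \Tree.
For the second, recall that every chain embeds into its
Dedekind--MacNeille completion, which is again a chain~\cite{GJKO}.
For a countable chain $\{a_0,a_1,\dots\}$ this completion is real, by
the map $x\mapsto\sum_{a_n\le x}2^{-n}$. Apply Lemma~\ref{lem:branch}
to the logic with no axioms. It realizes $D$ in a chain, a
contradiction.

Assume (3). A countable $L$-chain embeds into a countable $L$-chain $A$
that is a definable continuum. Then $\Pad(A)$ is a standard $L$-chain
containing it, and Lemma~\ref{lem:embedding} gives (1).
\end{proof}

\begin{corollary}[Arithmetical complexity]\label{cor:arith}
Strong standard completeness is a $\Pi^0_2$ property of an index for a
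recursively enumerable set of axioms.
\end{corollary}
\begin{proof}
Condition \Ded{} says that every universal sentence provable in one
recursively enumerable first-order theory is provable in another.
Condition \Tree{} says that for each diagram $D$ in a recursively
enumerable set there are a number $n$ and a derivation of $R_n(D)$.
\end{proof}

\begin{corollary}[Combination of logics]\label{cor:join}
If $L$ satisfies \Tree, then strong standard completeness, finite
strong standard completeness and \Ded{} are equivalent for $L$.
This applies to every logic obtained by uniting the axioms of a family
of strongly standard complete logics.
\end{corollary}
\begin{proof}
A realization of a diagram is a countermodel to a finite rule, whose
premises express the equations and whose conclusion is
$\bigvee_{p<q}q\backslash p$. Thus finite strong standard completeness
implies \Ded. The first assertion now follows from
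Theorem~\ref{thm:main}. For the second, a rule $R_n(D)$ derivable in one
of the logics remains derivable in their union.
\end{proof}

\begin{example}[Independence of the conditions]
{\L}ukasiewicz logic is finitely strongly standard complete but not
strongly standard complete~\cite{CEGGMN}. It therefore satisfies \Ded{}
and fails \Tree.

The nilpotent minimum chains without a negation fixed point are the
chains of a logic $\mathsf{NM}^-$~\cite{Gispert}. Every countable one
embeds into the nilpotent minimum chain on $[0,1/3]\cup[2/3,1]$, so
\Tree{} holds by Lemma~\ref{lem:branch}. Every countable one also embeds
into the dense chain on $[0,1]\setminus\{1/2\}$. But in a dense
$\mathsf{NM}^-$-chain the set $\{x:x<x\backslash\bot\}$ has no supremum,
so \Ded{} fails. In particular, embeddability into dense chains cannot
replace \Ded{} in Theorem~\ref{thm:main}.
\end{example}

Write $A^\delta$ for the canonical extension, with the
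$\sigma$-extension of the product and the $\pi$-extensions of the
residuals. We use two results of Gehrke and Harding~\cite{GH} on bounded
lattices with operations that are isotone or antitone in each argument.
An embedding extends to an embedding of the canonical extensions.
If a class is closed under ultraproducts and canonical extensions, then
the variety it generates is closed under canonical extensions.

\begin{corollary}[Canonicity]\label{cor:canonical}
If $L$ is strongly standard complete, then the variety generated by the
$L$-chains is closed under canonical extensions.
\end{corollary}
\begin{proof}
Let the $L$-chain $A$ be a definable continuum. Its germs form a
complete linear order in which $r^-$ is the join of the elements of $A$
below $r$ and $r^+$ is the meet of those above $r$. If an ideal and a
filter of $A$ are disjoint, the join of the ideal is strictly below the
meet of the filter. Thus the germs form the canonical extension of the
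lattice $A$, with $r^-$ open and $r^+$ closed.

The $\sigma$-product takes an outer join over the lower approximants of
its open arguments and an inner meet over the upper approximants of its
closed arguments. This is \eqref{eq:outcome}, because the lower probe
of $(r^-,0)$ is early and that of $(r^+,0)$ is late. A $\pi$-residual
takes an outer meet over the approximants of an open denominator or
closed numerator, and an inner join over the remaining ones. Again the
outer variables correspond exactly to the early probes. Hence
$\Can(A)\cong A^\delta$.

The proof of (2)$\Rightarrow$(3) applies to $\Can(A)$, so $A^\delta$ is
an $L$-chain. By \Ded, every $L$-chain $B$ embeds into such an $A$, and
then $B^\delta$ embeds into $A^\delta$. The $L$-chains are therefore
closed under canonical extensions, and the second quoted result applies.
\end{proof}

\section{Involutive chains from ternary frames}
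\label{sec:frames}

We now prepare the lower bounds. An $\IMTL$-chain is a commutative chain
with $e=\top=1$ and $d=\bot=0$ in which $x'=x\backslash0$ is an
involution. Its residual is $x\backslash y=(xy')'$. The product of an
$\IMTL$-chain on $[0,1]$ is a left-continuous t-norm.

\subsection{The chain of a frame}

A \emph{frame} is a linear order $X$, either empty or with a least
element $o$, together with a commutative operation $\circ$ such that
\[
 x\circ y\le z\quad\Longleftrightarrow\quad y\circ z\le x.
\]
The relation $R(x,y,z)\iff x\circ y\le z$ is symmetric and upward closed
in each argument. Conversely, a symmetric upward closed relation defines
a frame if all the minima $x\circ y=\min\{z:R(x,y,z)\}$ exist.

Put $x\sim y$ if $x\circ z=y\circ z$ for all $z$. The classes are convex
and $R$ is invariant under $\sim$. Hence the quotient $X^\red$ is a
frame, and every value $x\circ y$ is least in its class. A frame is
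\emph{reduced} if $\sim$ is equality.

Let $G$ be a linear order with greatest element $1$. Form the ordered sum
\[
 C(X,G)=G'+X+\{m\}+X'+G,
\]
where $G',X'$ are reversed copies of $G,X$. Prime denotes the evident
antitone involution, with $m'=m$ and $1'=0$. Define
\begin{equation}\label{eq:product}
 xy=\begin{cases}
 0,&x\le y',\\
 \min(x,y),&x>y'\text{ and }\{x,y\}\cap G\ne\varnothing,\\
 x'\circ y',&x,y\in X',\\
 o,&\text{otherwise}.
 \end{cases}
\end{equation}
The outer parts are attached as in Jenei's rotation-annihilation
construction~\cite{Jenei}. Write $C^-(X,G)=C(X,G)\setminus\{m\}$.

\begin{lemma}[Frame chains]\label{lem:chain}
$C(X,G)$ is an $\IMTL$-chain, and $C^-(X,G)$ is a subalgebra.
Every subalgebra of either has the form $C(Z,H)$ or $C^-(Z,H)$, where
$Z\subseteq X$ is closed under $\circ$ and either contains $o$ or has at
most one element. A nontrivial quotient changes only $G$.
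\end{lemma}
\begin{proof}
Put $M=X+\{m\}+X'$. If $x>y'$ and neither factor is in $G$, then both
are in $M$. Inspection of the four cases of \eqref{eq:product} now shows
that $xy\le z'$ holds exactly when one of the following does:
\begin{enumerate}[label=(\alph*)]
\item two of the entries of $(x,y,z)$, say $u,v$, satisfy $u\le v'$;
\item all three entries lie in $M$ and, if they all lie in $X'$, then
$R(x',y',z')$.
\end{enumerate}
This condition is symmetric in $x,y,z$. Thus $xy\le z$ is equivalent to
$y\le(xz')'$, and the commutative product is residuated. The element $1$
is its unit, and $x\backslash0=x'$.

If (a) or (b) holds, then $(xy)z=0$. Otherwise there are two
possibilities. If all three entries lie in $X'$, then $(xy)z=o$.
If not, some entry lies outside $M$, and the failure of (a) puts the
greatest entry in $G$. Then $(xy)z$ is the product of the other two.
In every case $(xy)z$ is symmetric in its entries, so the product is
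associative. The point $m$ is not a product of other points, so
$C^-(X,G)$ is a subalgebra.

Let $B$ be a subalgebra and $Z=B\cap X$. Then $Z$ is closed under
$\circ$. If $x<y$ in $Z$, then $o=yx'\in B$. If $x\in Z$ and $m\in B$,
then $o=mx'\in B$. In the remaining cases the last line of
\eqref{eq:product} does not occur in $B$. This gives the stated form,
with $H=B\cap G$.

Every $x\in M$ satisfies $x^4=0$, so a proper congruence filter is a
final segment of $G$. For $y<x$, the residual $x\backslash y$ lies in
$G$ only if $y\in G$ or $x\in G'$, and then equals $y$ or $x'$,
respectively. Hence the congruence collapses that final segment and its
mirror image, and nothing else.
\end{proof}

\subsection{The frame of a discrete structure}

A \emph{discrete structure} is a linear order $W$ with least element
$0$, an immediate-successor function $S$, and finitely many arbitrary
binary operations. Unary operations are included by ignoring an
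argument. Unary and binary relations are included as operations with
values in $\{0,S0\}$. Both conventions are expressed by universal
sentences. Fix a signature.

Order $Y=W^3$ lexicographically. Let $\phi_1,\dots,\phi_N$ be the
operations
\[
 \phi_1(x,y)=(x_1,y_1,y_2),\qquad
 \phi_j(x,y)=(x_1,y_1,f_j(x_1,y_1))\quad(j\ge2),
\]
where $f_2,\dots,f_N$ list the binary operations of $W$ and
$(u,v)\mapsto Su$. Each $\phi_j$ is isotone in both arguments.

The inequality $z\le\phi_j(x,y)$ has a least solution $x$, namely
$(z_1,0,0)$ or $(Sz_1,0,0)$. As an inequality in $y$, it has no solution
if $x_1<z_1$, and every $y$ is a solution if $x_1>z_1$. If $x_1=z_1$,
its least solution is $(z_2,z_3,0)$ for $j=1$, and is $(z_2,0,0)$ or
$(Sz_2,0,0)$ for $j\ge2$. All these cases are decided by
quantifier-free conditions in $W$.

Adjoin a greatest element $\infty$ to $Y$, and write $\le_Y$ for the
resulting order. Let $Y^*$ be $Y\cup\{\infty\}$ in the reverse order.
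Choose a prime $p$ so large that $q=\lfloor3p/10\rfloor$ and $r=p-2q$
satisfy
\[
 p/4<q-2,\qquad q+N+1<r-N,\qquad r+2<p/2.
\]
Let $X(W)=X_0+\dots+X_p$. The block $X_i$ is a copy of $Y$ for
$q\le i\le q+N+1$, a copy of $Y^*$ for $r-N\le i\le r+2$, and a
singleton otherwise. Write $o_i$ for its least element.

Declare $R(x,y,z)$ false if the three block indices have sum less than
$p$. Declare it true if the sum is at least $p$, except on the
following \emph{special} triples of blocks and their permutations:
\begin{equation}\label{eq:special}
\begin{array}{c|c|c}
\text{blocks of }x,y,z&\text{range}&R(x,y,z)\\\hline
(q+j,\ q,\ r-j)&1\le j\le N&z\le_Y\phi_j(x,y)\\
(q+j,\ q-h,\ r+h-j)&0\le j\le N+1,\ h=1,2&z\le_Yx
\end{array}
\end{equation}
Each special triple has sum $p$ and consists of three distinct numbers
in $(p/4,p/2)$.

This relation is symmetric and upward closed. For $x\in X_i$ and
$y\in X_j$ one has
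\begin{equation}\label{eq:default}
 x\circ y=o_{\max(p-i-j,\,0)},
\end{equation}
unless $i,j$ are two distinct members of a special triple. In that case
$x\circ y$ is the least solution in $X_{p-i-j}$, or $o_{p-i-j+1}$ if
there is none. These least solutions exist by the preceding calculation.
Thus $X(W)$ is a frame.

\begin{lemma}[Recovery and subframes]\label{lem:recover}
The frame $X(W)$ is reduced. The structure $W$, the blocks and their
coordinate maps are definable in $X(W)$ by formulas that depend only on
the signature. A subframe containing $o$ either has two elements or
equals $X(V)$ for a substructure $V$ of $W$.
\end{lemma}
\begin{proof}
By \eqref{eq:default}, $x\circ o=o_{p-i}$ for $x\in X_i$. The blocks are
therefore the fibres of this map. By the second line of
\eqref{eq:special}, the map $x\mapsto x\circ o_{q-h}$ identifies the
copies of $Y$ in $X_{q+j}$ and $X_{r+h-j}$, in both directions, and
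sends $\infty$ outside $X_{q+j}$. It follows that $X(W)$ is reduced.
These identifications connect all the copies of $Y$.

The first line of \eqref{eq:special} then recovers each $\phi_j$.
It also recovers the shift $z\mapsto(z_2,z_3,0)$, by applying $\circ$ to
the copies of $z$ in $X_{q+1}$ and $X_{r-1}$. With $\mathbf0=(0,0,0)$ we
have
\begin{equation}\label{eq:coordinates}
 \phi_1(z,\mathbf0)=(z_1,0,0),\qquad
 \phi_1(x,\phi_1(y,z))=(x_1,y_1,z_1).
\end{equation}
This defines $W$ as $W\times\{0\}\times\{0\}$, together with the three
coordinate maps and all its operations.

Let $Z$ be a subframe containing $o$, and put
$\Sigma=\{i:Z\cap X_i\ne\varnothing\}$. For $i\in\Sigma$, both $o_{p-i}$
and $o_i$ lie in $Z$. If $\Sigma=\{0,p\}$, then $Z$ has two elements.
Otherwise let $a<p$ be the least positive member of $\Sigma$.
The numbers $a$ and $na$ are never two distinct members of $(p/4,p/2)$.
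Hence $o_a\circ o_{na}=o_{p-(n+1)a}$ whenever $(n+1)a\le p$, and
$\Sigma$ contains all multiples of $a$ up to $p$. It also contains the
remainder of $p$ modulo $a$, which must be zero. Thus $a=1$, and $Z$
contains every $o_i$.

By the identifications above, $Z$ meets all copies of $Y$ in the same
set $Y_0$. This set contains $\mathbf0$ and is closed under the shift
and all $\phi_j$. By \eqref{eq:coordinates} it is $V^3$ for a set $V$
containing $0$ and closed under all $f_j$. Hence $Z=X(V)$.
\end{proof}

\section{Transfer from well-ordered structures}
\label{sec:transfer}

Let $\theta$ be a universal sentence in the signature of discrete
structures. A \emph{model} of $\theta$ always means a discrete structure
satisfying it. Let $\K_\theta$ be the class of chains isomorphic to
$C(X,G)$ or $C^-(X,G)$, where $X^\red$ either has at most two elements
or is isomorphic to $X(W)$ for a model $W$ of $\theta$.

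\begin{lemma}[A single axiom]\label{lem:axiom}
From $\theta$ one can compute a formula $\alpha_\theta$ such that
$\K_\theta$ is the class of chains of
$L_\theta=\IMTL+\alpha_\theta$.
\end{lemma}
\begin{proof}
In $C(X,G)$ and $C^-(X,G)$ we have
\[
 G=\{x:0<x=x^2\},\qquad X=\{x:x<x',\ (x')^4=0\},\qquad
 x\circ y=x'y'.
\]
So one first-order sentence says that a chain has one of these two
forms. The frame $X^\red$ is a definable quotient. A further sentence
says that it has at most two elements, or that the formulas of
Lemma~\ref{lem:recover} define in it a model $W$ of $\theta$ and an
isomorphism onto $X(W)$. Thus $\K_\theta$ is defined by a first-order
sentence computable from $\theta$.

By Lemma~\ref{lem:chain}, $\K_\theta$ is closed under nontrivial
quotients. For subalgebras we need only consider a subframe $Z$ of $X$
containing $o$. Its image in $X^\red$ is a subframe with the same
reduced quotient as $Z$. By Lemma~\ref{lem:recover}, this quotient has
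at most two elements or is $X(V)$ for a substructure $V$ of $W$.
Since $\theta$ is universal, $\K_\theta$ is closed under subalgebras.

Chains are finitely subdirectly irreducible. By J\'onsson's lemma, every
chain in the variety generated by $\K_\theta$ is a quotient of a
subalgebra of an ultraproduct of members of $\K_\theta$, and so belongs
to $\K_\theta$. Hence the formulas valid in $\K_\theta$ define it among
chains. By compactness finitely many suffice, and we take their meet.
Such a formula can be found by searching for a first-order proof that
its validity in an $\IMTL$-chain is equivalent to the sentence above.
\end{proof}

Given a frame $X$ and linear orders $H_x$ with least elements, let
$X[H]=\sum_{x\in X}H_x$, with $R$ inherited from the indices.
This is a frame with the same reduced quotient as $X$. We identify $x$
with the least point of $H_x$, which makes $X$ a subframe.

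\begin{lemma}[The standard members]\label{lem:standard}
Let $X$ be a finite frame, or let $X=X(W)$ with $W$ countable and
well-ordered. Put $H_x=[0,1)$ if $x$ has an immediate successor in
$X+\{m\}$, and $H_x=[0,1]$ otherwise. Then $C(X[H],(0,1])$ is standard.
Conversely, if $C(X,G)$ or $C^-(X,G)$ is standard and
$X^\red\cong X(W)$, then $W$ is well-ordered.
\end{lemma}
\begin{proof}
If $W$ is well-ordered, every nonempty subset of $Y$ or $Y^*$ has an
infimum there. In both cases, therefore, $X+\{m\}$ is countable and
complete. The choice of the $H_x$ makes $X[H]+\{m\}$ complete, dense
and separable. Adding its mirror image and the two outer intervals
gives the order $[0,1]$.

Conversely, suppose the block $X_q\cong Y$ of $X^\red$ has a strictly
decreasing sequence. Choose representatives in $X$ and take their
infimum in the standard chain. It lies in $X$, and its class $y$ lies in
$X_q$ strictly below the whole sequence. The immediate successor of $y$
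in $Y$ is also strictly below the whole sequence. Any representative of
that successor is a greater lower bound, a contradiction. Thus $Y$, and
hence $W$, is well-ordered.
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\theta,\psi$ be universal sentences in the same signature.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every countable $L_\theta$-chain embeds into a countable dense
$L_\theta$-chain.
\item The formula $\alpha_\psi$ is a standard tautology of $L_\theta$
if and only if $\psi$ holds in all well-ordered models of $\theta$.
\item Standard completeness and finite strong standard completeness of
$L_\theta$ are both equivalent to the following condition:
\begin{enumerate}[label=$(\ast)$]
\item every universal sentence true in all well-ordered models of
$\theta$ is true in all models of $\theta$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take $H_x=\mathbb Q\cap[0,1)$ for all $x$, and replace each
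point of $G$ by a copy of $\mathbb Q\cap(0,1]$ having that point as its
top. The resulting frame chain is dense, belongs to $\K_\theta$, and
contains $C(X,G)$.

If $\psi$ holds in all well-ordered models, then
Lemma~\ref{lem:standard} puts every standard member of $\K_\theta$ in
$\K_\psi$. If $\psi$ fails in a well-ordered model, it fails in a
countable substructure $W$. The standard chain built from $X(W)$ lies in
$\K_\theta$. It does not lie in $\K_\psi$, since $X(W)$ determines $W$
up to isomorphism. This proves (b).

Suppose $L_\theta$ is standard complete and $\psi$ holds in all
well-ordered models. By (b), $\alpha_\psi$ is a theorem. Hence
$C(X(W),\{1\})\in\K_\psi$ for every model $W$ of $\theta$, and $W$
satisfies $\psi$. This is $(\ast)$.

It remains to derive finite strong standard completeness from $(\ast)$.
Take a countermodel to a finite rule. We may assume it lies in
$C(X,G)\in\K_\theta$. Let $\Phi$ be a finite set closed under prime
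that contains the values of all subformulas, the points $1,m$, and $o$
if $X\ne\varnothing$. It suffices to embed the order $\Phi$ into a
standard member of $\K_\theta$, preserving $1$, prime, and all equations
$xy=z$ within $\Phi$.

If $X^\red$ is finite, put $X^*=X^\red$. Otherwise $X^\red\cong X(W)$.
Consider the finitely many classes that meet $\Phi$. Once their blocks
are fixed, their order and their $\circ$-equations are expressed by a
quantifier-free formula in their coordinates. By $(\ast)$ this formula
is satisfied in a well-ordered model of $\theta$, and hence in a
countable one, $W^*$. Put $X^*=X(W^*)$. In either case the classes
meeting $\Phi$ map into $X^*$, preserving order, $o$ and their
$\circ$-equations.

Use the standard chain $C(X^*[H],(0,1])$ of Lemma~\ref{lem:standard}.
Send the members of $\Phi$ in each class increasingly into the
corresponding $H_x$, with the least of them going to the least point.
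Since $o$ and all values of $\circ$ are least in their classes, $o$ and
the $\circ$-equations are preserved. Send $\Phi\cap G$ increasingly
into $(0,1]$ with $1\mapsto1$, fix $m$, and extend by prime.
By \eqref{eq:product} this is the required map.
\end{proof}

Recall the density rule, in which the variable $\rho$ does not occur in
$\alpha,\beta,\gamma$:
\[
 \frac{(\alpha\backslash\rho)\vee(\rho\backslash\beta)\vee\gamma}
      {(\alpha\backslash\beta)\vee\gamma}.
\]
By (a), it is admissible in every $L_\theta$. Indeed, a countermodel to
the conclusion can be taken dense, and $\rho$ can then be given a value
strictly between those of $\beta$ and $\alpha$.

\section{The complexity of standard completeness}
\label{sec:complexity}

Completeness for a complexity class refers to computable many-one
reductions. The two lower bounds use the following sentences.

\begin{lemma}[Sentences about well-orders]\label{lem:sentences}
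Let $Q\subseteq\mathbb N$ be $\Sigma^1_2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are a universal sentence $\theta$ and a computable sequence
of universal sentences $\psi_n$, in one finite signature, such that
$\psi_n$ holds in all well-ordered models of $\theta$ exactly when
$n\notin Q$.
\item There is a computable sequence of universal sentences $\theta_n$
such that $\theta_n$ satisfies $(\ast)$ exactly when $n\in Q$.
\end{enumerate}
\end{lemma}
We prove this lemma in Appendix~\ref{app:sentences}.

\begin{lemma}[Upper bounds]\label{lem:upper}
Uniformly in a finitely axiomatized logic $L$, its set of standard
tautologies is $\Pi^1_2$. Standard completeness and finite strong
standard completeness of $L$ are $\Sigma^1_2$ properties.
\end{lemma}
\begin{proof}
The product of a chain on $[0,1]$ preserves suprema, so it is determined
by its values on rational pairs. These values and the constants are
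coded by a real. The operations are arithmetical in that code and their
arguments, so being the code of an $L$-chain is $\Pi^1_1$. The existence
of a standard countermodel to a given finite rule is therefore
$\Sigma^1_2$. Each completeness property says that every formula, or
every finite rule, is derivable or has such a countermodel. The class
$\Sigma^1_2$ is closed under number quantifiers.
\end{proof}

\begin{theorem}[Standard completeness is $\Sigma^1_2$-complete]
\label{thm:sigma}
The set of formulas $\alpha$ for which $\IMTL+\alpha$ is standard
complete is $\Sigma^1_2$-complete. So is the set of those for which it
is finitely strongly standard complete. Both reductions can be chosen to
produce only logics that admit the density rule. The same holds with
$\mathsf{MTL}$, $\mathsf{UL}$, $\mathsf{IUL}$ or $\mathsf{HpsUL}$ in
place of $\IMTL$.
\end{theorem}
\begin{proof}
Let $Q$ be $\Sigma^1_2$, and take $\theta_n$ from
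Lemma~\ref{lem:sentences}(b). By Theorem~\ref{thm:transfer}, the logic
$L_{\theta_n}$ admits the density rule. It is finitely strongly standard
complete if $n\in Q$, and is not standard complete if $n\notin Q$.
Its axiom is computable by Lemma~\ref{lem:axiom}, and
Lemma~\ref{lem:upper} gives the upper bounds. The last assertion follows
because $\IMTL$ extends each listed logic by one axiom.
\end{proof}

\begin{theorem}[A $\Pi^1_2$-complete logic of t-norms]\label{thm:pi}
There is a propositional formula $\alpha$ such that the set of formulas
valid for all left-continuous t-norms validating $\alpha$ is
$\Pi^1_2$-complete. All these t-norms have an involutive negation.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sentences}(a) to a $\Sigma^1_2$-complete set $Q$.
Let $\alpha$ be the meet of $\alpha_\theta$ and the involution axiom.
The t-norms in question are the products of the $L_\theta$-chains on
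$[0,1]$. By Theorem~\ref{thm:transfer}(b), the formula
$\alpha_{\psi_n}$ is valid in all of them exactly when $n\notin Q$.
The upper bound is Lemma~\ref{lem:upper}.
\end{proof}

\begin{remark}[Scope of the results]
By Theorem~\ref{thm:sigma}, no $\Pi^1_2$ condition on the axioms is
equivalent to either weaker form of completeness. This excludes every
criterion stated by derivability or admissibility of a recursively
enumerable family of finitary rules. The axioms used in the reductions
are constructed for that purpose, and no such lower bound is asserted
for restricted syntactic classes of axioms. Theorem~\ref{thm:main} is
not a decision procedure, and we do not claim that the bound $\Pi^0_2$
is optimal. All results concern propositional logic with countably many
variables. The embedding of $A$ into $\Pad(A)$ does not preserve
infinite suprema, so no conclusion is drawn about first-order standard
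completeness.
\end{remark}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{The sentences used in the reductions}
\label{app:sentences}

We begin with a standard normal form. A structure with a binary relation
$E$ is called \emph{well-founded} if $E$ is. No linear order is present
in the next lemma.

\begin{lemma}[Well-founded models]\label{lem:wf}
Let $Q$ be $\Sigma^1_2$. There are a finite signature consisting of $E$
and binary function symbols, a universal sentence $\tau$, and a
computable sequence of quantifier-free formulas $\delta_n(x)$ with the
following properties. If $n\in Q$, then $\tau\wedge\forall x\,\delta_n$
has a countably infinite well-founded model. If $n\notin Q$, then
$\tau\wedge\exists x\,\delta_n$ has no well-founded model.
\end{lemma}
\begin{proof}
Let $\sigma(v)$ be a $\Sigma^1_2$ definition of $Q$, written in the
language of set theory with $E$ for membership. By Mostowski's
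absoluteness theorem, $\Pi^1_1$ statements are absolute for transitive
models of a suitable finite fragment $Z$ of ZFC; see
\cite[Chapter~25]{Jech}. Include Extensionality, Infinity and the
existence of zero and successors in $Z$. A well-founded model of
$Z+\sigma(\bar n)$ collapses to a transitive one, so it exists only if
$n\in Q$. Conversely, if $n\in Q$, then reflection
\cite[Chapter~12]{Jech} and L\"owenheim--Skolem give a countably infinite
well-founded model.

Add finitely many Skolem functions so that $Z$ becomes universal,
$\sigma$ becomes equivalent to a quantifier-free formula, and numerals
become closed terms. Replace functions of arity greater than two by
composites with a new pairing symbol; every infinite model has a
corresponding expansion. Replace constants and unary functions by
binary functions, adding universal axioms that the extra arguments are
irrelevant. Let $\tau$ be the resulting sentence. Let $\delta_n(x)$
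translate $\sigma(\bar n)$, with $x$ in the irrelevant arguments.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sentences}]
For (a), add the discrete order and a unary function $h$, and put
\[
 \theta=\tau\wedge\forall x\forall y\,
        \bigl(xEy\Rightarrow h(x)<h(y)\bigr),\qquad
 \psi_n=\forall x\,\neg\delta_n(x).
\]
In a well-ordered model of $\theta$ the relation $E$ is well-founded,
so $\psi_n$ holds there if $n\notin Q$. If $n\in Q$, transport the model
from Lemma~\ref{lem:wf} by a bijection to a countable limit ordinal
exceeding its rank. Interpreting $h$ as the rank function gives a
well-ordered model of $\theta$ in which $\psi_n$ fails.

For (b), every finite part of every model must occur in a well-ordered
model when $n\in Q$. We therefore use infinitely many candidate models
and allow finitely many of them to be faulty.

\emph{The sentence.}
Write $\tau\wedge\forall x\,\delta_n$ as
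$\forall x_1\dots\forall x_l\,\chi$, where $\chi$ is quantifier-free and
its atomic formulas have the forms $x=y$, $xEy$ and $g(x,y)=z$ with
variables $x,y,z$. Add the discrete order, unary functions $c,\nu,h,k$
and a unary predicate $F$. Call $c(x)$ the \emph{label} of $x$, and the
members of $F$ \emph{faults}. Let $\theta_n$ be the conjunction of the
universal closures of the following conditions:
\begin{enumerate}[label=(A\arabic*)]
\item $c(\nu(x))=x$, and $c(g(x,y))=c(x)$ for each function symbol $g$
from Lemma~\ref{lem:wf};
\item if $x_1,\dots,x_l\notin F$ have the same label, then
$\chi(x_1,\dots,x_l)$;
\item if $xEy$, then $h(x)<h(y)$;
\item if $x,y\in F$ and $x<y$, then $k(y)<k(x)$;
\item $k(x)\ne0$ and $k(x)\ne Sy$.
\end{enumerate}
This sentence always has a model. Take $W=\mathbb Q_{\ge0}\times\omega$
in lexicographic order, $F=W$ and $E=\varnothing$. Let $c,\nu,h$ be the
identity and let $g(x,y)=x$. Let $k$ be an order-reversing injection
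into $\mathbb Q_{>0}\times\{0\}$.

\emph{The case $n\notin Q$.}
Suppose $\theta_n$ has a well-ordered model. By (A4) it has finitely
many faults, and by (A1) infinitely many labels occur. Some nonempty
fibre of $c$ therefore contains no fault. It is closed under all $g$ by
(A1), satisfies $\tau\wedge\forall x\,\delta_n$ by (A2), and is
well-founded by (A3). This contradicts Lemma~\ref{lem:wf}. Thus
$\theta_n$ has a model but no well-ordered model, and $(\ast)$ fails
for the sentence $0\ne0$.

\emph{The case $n\in Q$.}
Fix a countably infinite well-founded model $\mathcal N$ of
$\tau\wedge\forall x\,\delta_n$. Let $M$ be a model of $\theta_n$, and
let $U\subseteq M$ be finite with $0,S0\in U$. We construct a
well-ordered model $W$ containing a copy of $U$. The copy will have the
same order and relations, and will retain every instance of an
operation whose arguments and value lie in $U$. This proves $(\ast)$,
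since $U$ can contain all values of subterms in a counterexample to a
universal sentence.

Enumerate $U'=U\cup c(U)\cup h(U)\cup k(U)$ increasingly as
$u_0=0,u_1,\dots$\,. Assign ordinals $\beta_0=0$ and
\[
 \beta_{i+1}=
 \begin{cases}
 \beta_i+1,&u_{i+1}=Su_i,\\
 \beta_i+\omega^2,&\text{otherwise},
 \end{cases}
\]
and identify $u_i$ with $\beta_i$. This preserves the order and all
successor instances within $U'$. By (A5), the members of $k(U)$ become
limit ordinals that are at least $\omega^2$. Let $W$ be a countable
limit ordinal greater than $\max U'+\omega^2$ and greater than the rank
of $\mathcal N$. On $U$ retain $c,h,k,E$ and $F$.

For each $\ell\in c(U)$ choose a different point $b_\ell\in W$ above
$U'$. Make it a fault, with $c(b_\ell)=\ell$ and $h(b_\ell)=0$.
Let $k$ map these finitely many points decreasingly into
$\{\omega,\omega\cdot2,\dots\}$. These values lie below all of $k(U)$.
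There will be no other new faults, so (A4) holds.

Partition the points of $W$ outside $U\cup\{b_\ell:\ell\in c(U)\}$ into
infinite sets $N_\ell$, one for each $\ell\in W\setminus c(U)$.
Make each $N_\ell$ a copy of $\mathcal N$. On it put $c=\ell$ and
$k=\omega$, and let $h$ be the rank function. Add no further pairs to
$E$. Conditions (A3) and (A5) now hold.

For $x,y\in U$, retain $g(x,y)$ if its value in $M$ lies in $U$, and put
$g(x,y)=b_{c(x)}$ otherwise. Wherever $g$ is still undefined, put
$g(x,y)=x$. Retain $\nu(x)$ when both $x$ and $\nu(x)$ lie in $U$.
Otherwise let $\nu(x)$ be any point with label $x$; such a point exists.
This gives (A1).

Finally, a tuple of non-faults with a common label lies either in one
$N_\ell$ or in $U$. In the first case $\chi$ holds because it holds in
$\mathcal N$. In the second, every atomic formula of $\chi$ has the same
truth value as in $M$. Thus (A2) holds, and $W$ is the required model.
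\end{proof}

\end{document}
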